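# On the completeness of the Bäcklund transformation for O surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bäcklund transformation of Schief and Konopelchenko is shown to be complete. On a compact convex domain, every system of O surfaces with non-null dual tangent vectors is, up to Euclidean motions, a $C^\infty$ limit of iterated transforms of any other system of the same type. One value of the Bäcklund parameter suffices, and no transform in the chain has a pole. Analogous results hold within the classes of pseudospherical and constant mean curvature surfaces. It also follows that an arbitrary surface, given in curvature coordinates on a rectangle, is a limit of O surfaces expressible in elementary functions.

## 1 Introduction

Schief & Konopelchenko (2001) traced the integrability of isothermic, constant curvature, linear Weingarten and Guichard surfaces to a single orthogonality condition on a set of Combescure transforms. They equipped the resulting O surfaces with a Lax pair and a Bäcklund transformation. Closely related systems and their dressing transformations were studied by Brück *et al.* (2002). The theory has since been discretized (Schief 2003) and shown to contain Demoulin's $\Omega$ surfaces (Pember 2020; Burstall *et al.* 2023). These works produce new O surfaces from old ones, but do not determine how much of the class can be reached in this way.

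The closest result on this question known to us is due to Ganzha (1996). It states that iterated Ribaucour transformations realize any finite jet of a triply orthogonal system at a point. Each step there involves arbitrary functions, whereas a Bäcklund transformation of O surfaces involves only constants. For finite-gap solutions of various evolution equations, jet density has been proved by Quaschner & Steneker (2026), and density of periodic finite-gap potentials is known in one variable (Grébert & Kappeler 2003). Generation theorems (Donaldson *et al.* 2008) concern rational loops, while Burstall & Pedit (1995) and Wu (1997) study orbits of the full dressing group.

Here, we prove approximation of the surfaces themselves, with all derivatives and on the whole of a prescribed domain:

*Starting from any seed and using one fixed parameter, the Bäcklund transformation generates, up to Euclidean motions, a dense set of O surfaces of the given non-null type.*

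The precise statement is Theorem 2. It holds for every dimension and signature of the dual space, and it fails if a dual tangent vector is null. In particular, every isothermic surface over a compact convex domain is a limit of iterated Darboux transforms of a plane. Theorem 3 shows that, as the dual dimension grows, O surfaces become dense among *all* surfaces in curvature coordinates.

The proof draws on several known ideas. These are the dressing action (Terng & Uhlenbeck 2000), the repetition of a Bäcklund parameter (Cho *et al.* 2022), polynomial conserved quantities (Burstall *et al.* 2019), expansions in squared eigenfunctions (Kaup 1976), the $\bar\partial$ approach to spectral problems (Beals & Coifman 1984) and an ordering argument in the manner of Brezis & Browder (1976). The use of commutators is modelled on Chow's theorem in control theory. What links them is an estimate for the Lax pair on convex domains which is uniform in the spectral parameter (§5). It applies equally to hyperbolic and elliptic Gauß equations.

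## 2 O surfaces and their Bäcklund transformation

### 2.1 Systems of O surfaces

Let $D\subset\mathbb R^2$ be compact and convex, with the origin $o$ in its interior. The $C^j$ norm on $D$ is denoted by $\|\cdot\|_j$, and a subscript $o$ indicates evaluation at the origin. The dual space $E$ is $\mathbb R^n$, $n\ge2$, with an inner product $a\cdot b=\sum\pm a_\kappa b_\kappa$. On $V=\mathbb R^3\oplus E$, we set
$$\langle u+v,u+v\rangle=u^2-v^2,\qquad (a\wedge b)z=\langle a,z\rangle b-\langle b,z\rangle a,$$
where $u\in\mathbb R^3$, $v\in E$ and $a,b,z\in V$. Let $\mathfrak g=\Lambda^2V$ be the algebra of skew operators, and let $\sigma(u+v)=u-v$. Position matrices are regarded as elements of $\mathfrak p=\mathbb R^3\wedge E$. The $\mathfrak p$-component of $W\in\mathfrak g$ is $W_{\mathfrak p}=\frac12(W-\sigma W\sigma)$.

**Definition 1 (O systems).** *An O system of type $(\epsilon_1,\epsilon_2)$, $\epsilon_i=\pm1$, is a map $R:D\to\mathfrak p$ with*
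$$R_x=X\wedge H,\qquad R_y=Y\wedge K,\tag{1}$$
*where $X,Y\in\mathbb R^3$ are orthonormal and $H,K\in E$ satisfy $H^2=\epsilon_1$, $K^2=\epsilon_2$, $H\cdot K=0$. It is flat if $X,Y,H,K$ are constant.*

The O surfaces are the maps $Re:D\to\mathbb R^3$, $e\in E$. The compatibility condition of (1) reads
$$X_y=qY,\quad Y_x=pX,\quad H_y=pK,\quad K_x=qH\tag{2}$$
for some functions $p,q$. We consider two kinds of classes.

- The *free class* consists of all O systems with given $E$ and type. For use in §8, we here also admit $E=\ell^2$, in which case $\mathfrak g$ consists of the skew Hilbert–Schmidt operators.
- A *reduced class* is specified by a vector $c\in E$ with $c^2\neq0$. It consists of the systems for which $N=Rc$ is a unit vector orthogonal to $X$ and $Y$.

A *congruence* is a map $R\mapsto gRg^{-1}+T$ with constant $g\in O(3)$ and $T\in\mathfrak p$. In a reduced class, we require that $Tc=0$. Thus, each surface undergoes a Euclidean motion.

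Since $[R_x,R_y]=0$, the Lax pair
$$d\Phi=\mu\,dR\,\Phi,\qquad\Phi_o=1\tag{3}$$
has a solution which is entire in $\mu$. It satisfies $\Phi(-\mu)=\sigma\Phi(\mu)\sigma$ and $\partial_\mu\Phi|_{\mu=0}=R-R_o$. On $\mathfrak g_{\mathbb C}$-valued functions, it induces the flat connection
$$\nabla Z=dZ-\mu[dR,Z].$$
In a reduced class, the vector $P=\mu N+c$ obeys $dP=\mu\,dR\,P$ and $\langle P,P\rangle=\mu^2-c^2$. Hence
$$\Pi Z=Z-\frac{P\wedge ZP}{\mu^2-c^2}\tag{4}$$
projects onto $\{Z:ZP=0\}$ and commutes with $\nabla$. In the free class, we put $P=0$ and $\Pi=1$, and all conditions involving $c$ are to be ignored. A solution of $\nabla W=0$, $WP=0$ is called a *squared eigenfunction*.

### 2.2 The transformation

The Bäcklund transformation is unchanged if the signs of its parameter $\lambda$ and of the metric of $E$ are both reversed. We may therefore write $\lambda=\nu^2$ with $\nu>0$. The result of Schief & Konopelchenko (2001, §5) then takes the following form. If $\psi=u+v$ satisfies
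$$d\psi=\nu\,dR\,\psi,\qquad\langle\psi,\psi\rangle=0,\qquad\langle\psi,P(\nu)\rangle=0\tag{5}$$
then
$$R'=R-\frac2\nu\,\frac{u\wedge v}{u^2}\tag{6}$$
belongs to the same class as $R$. The vectors $X',Y',N'$ are the reflections of $X,Y,N$ in $u^\perp$, and $H',K'$ are the reflections of $H,K$ in $v^\perp$. The two constraints in (5) need only be imposed at $o$.

We call $\psi$ and the transformation *regular* if $u$ has no zero on $D$. The parameter is *admissible* if $\lambda\ne c^2$ and $P(\nu)^\perp$ contains a non-zero null vector. In that case, $P(\nu)^\perp$ is non-degenerate, indefinite and of dimension at least four. One admissible $\lambda$ is fixed from now on.

## 3 Two transformations with the same parameter

We first show that regular solutions are plentiful. Suppose that a non-zero solution of (5) has $u=0$ at some point. There, $v$ is a non-zero null vector, and so it is independent of $c$. For any $a\in\mathbb R^3$, we can therefore find $b\in E$ such that $a+b$ is orthogonal to $\psi$ and $P(\nu)$. Thus, at each of its zeros, $u$ is a submersion as a function of the initial value $\psi_o$.

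Since $\dim D<3$, parametric transversality shows that regular initial values are dense in the null cone of $P_o(\nu)^\perp$. If $E=\ell^2$, compactness of $D$ allows one to apply this argument to a finite-dimensional family of initial values. Regularity is also an open condition in $\psi_o$ and $R$.

Let $\psi$ be regular. Differentiation shows that
$$\psi'=\frac{u-v}{u^2}$$
solves (5) for $R'$, and the corresponding transformation leads back to $R$. We now perturb this second step.

Let $\chi$ be a solution of $d\chi=\nu\,dR\,\chi$ which is orthogonal to $\psi$ and $P(\nu)$. Since $\chi\perp\psi$, there is a function $\kappa$ such that
$$\hat\chi=\chi-\kappa\psi=a+b,\qquad a\cdot u=b\cdot v=0,$$
with $a\in\mathbb R^3$ and $b\in E$. Put $\beta_1=(H\cdot b)(X\cdot u)$ and $\beta_2=(X\cdot a)(H\cdot v)$. Then
$$\kappa_x=\nu\,\frac{\beta_1+\beta_2}{u^2},\qquad R'_x\hat\chi=R_x\hat\chi-2\,\frac{\beta_1u+\beta_2v}{u^2},$$
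so that $\hat\chi_x-\nu R'_x\hat\chi=\nu(\beta_1-\beta_2)\psi'$. The same calculation applies to $y$. Hence $(d-\nu\,dR')\hat\chi$ is the product of $\psi'$ and a scalar one-form. By flatness, this form is closed and equals $df$ for some function $f$.

Consequently, $\chi'=\hat\chi-f\psi'$ solves the linear system for $R'$. It is orthogonal to $\psi'$. It is also orthogonal to $P'(\nu)$, because $P'(\nu)-P(\nu)$ is parallel to $u$. There is therefore a curve $\psi'+s\chi'+O(s^2)$ of solutions of (5) for $R'$, and these are regular for small $s$.

Let $R''_s$ be the resulting transforms of $R'$. Formula (6) is insensitive to the scale of $\psi$, so the term $f\psi'$ does not contribute at first order. We obtain
$$R''_s=R-\frac{2s}{\nu}(u\wedge b+v\wedge a)+O(s^2)=R-\frac{2s}\nu(\psi\wedge\chi)_{\mathfrak p}+O(s^2).\tag{7}$$

## 4 The infinitesimal transformations

Fix an integer $k\ge4$ and a smooth seed. Let $\mathcal C$ be the $C^k$ closure of the set of systems obtained from the seed by congruences and finitely many regular transformations (6). Its members are $C^k$ systems in the class of the seed. By continuous dependence in (5), the set $\mathcal C$ is invariant under congruences and regular transformations. We now determine directions in which one can move within $\mathcal C$.

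### 4.1 A Lie algebra of vector fields

Fix the value $R_o$ of some member of $\mathcal C$, and with it $P_o$. Let $\mathcal F$ be the set of solutions $\Phi$ of (3) belonging to those members of $\mathcal C$ which have this value at $o$. It is a closed subset of the Banach algebra of bounded holomorphic maps from $|\mu|<2\nu$ to $C^k(D,\operatorname{End}V_{\mathbb C})$.

Let $\mathcal L$ be the Lie algebra of real rational $\mathfrak g$-valued functions $\xi(\mu)$ which are bounded at infinity, have poles at most at $\pm\nu$ and satisfy
$$\xi(-\mu)=\sigma\xi(\mu)\sigma,\qquad\xi(0)\in\Lambda^2\mathbb R^3,\qquad\xi P_o=0.$$
For $\xi\in\mathcal L$, we decompose $G=\Phi\xi\Phi^{-1}$ as $G_++G_-$. Here, $G_+$ is holomorphic and vanishes at $\mu=0$, while $G_-$ is rational, bounded at infinity and has poles at most at $\pm\nu$. Then
$$\mathcal V_\xi(\Phi)=-G_+\Phi$$
is a smooth vector field on the invertible elements of the Banach algebra. If $\tilde G$ corresponds to $\tilde\xi$, then
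$$[\mathcal V_\xi,\mathcal V_{\tilde\xi}]=\big([G_+,\tilde G]+[G,\tilde G_+]-[G_+,\tilde G_+]\big)_+\Phi=-\mathcal V_{[\xi,\tilde\xi]},\tag{8}$$
since $[G_-,\tilde G_-]_+=0$.

Let $\Phi\in\mathcal F$. A variation $w$ of $R$ with $w_o=0$ induces the variation $Z\Phi$ of $\Phi$, where $Z$ is determined by $\nabla Z=\mu\,dw$ and $Z_o=0$. Now $-\nabla G_+=\nabla G_-$ is entire, vanishes at $\mu=0$ and is $O(\mu)$ at infinity. It is therefore linear in $\mu$. Moreover, $G_+$ vanishes at $o$. Hence $\mathcal V_\xi$ is induced by
$$w_\xi=-\partial_\mu G_+|_{\mu=0}=-2\Big(\operatorname*{Res}_{\mu=\nu}\frac G{\mu^2}\Big)_{\mathfrak p}-\partial_\mu\xi(0)-[R-R_o,\xi(0)].\tag{9}$$
The last two terms form an infinitesimal congruence. Indeed, the required condition $Tc=0$ is the derivative of $\xi P_o=0$ at $\mu=0$.

### 4.2 Tangency

A vector field $\mathcal V$ is called *tangent* if $\operatorname{dist}(\Phi+s\mathcal V(\Phi),\mathcal F)=o(s)$ as $s\to0$ for all $\Phi\in\mathcal F$. We use the theorem of Brezis (1970): on an open subset of a Banach space, the local flow of a locally Lipschitz field which is tangent in this sense to a relatively closed set preserves that set. By composing flows, we see that sums and commutators of smooth tangent fields are tangent. Pointwise limits of tangent fields are tangent by the definition.

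Let $\mathfrak h=\Lambda^2(P_o(\nu)^\perp)$. For $\zeta\in\mathfrak h$ with $\Lambda^2\mathbb R^3$-component $\zeta_3$, set
$$\xi_\zeta=\frac{\mu\,\zeta}{\mu-\nu}+\frac{\mu\,\sigma\zeta\sigma}{\mu+\nu}-2\zeta_3.\tag{10}$$
In a reduced class, $\zeta P_o=(\mu-\nu)\zeta N_o$ and $\sigma\zeta\sigma P_o=(\mu+\nu)\sigma\zeta\sigma N_o$, which gives $\xi_\zeta P_o=0$. Thus $\xi_\zeta\in\mathcal L$.

If $\zeta=\psi_o\wedge\chi_o$ with $\psi,\chi$ as in §3, then (9) agrees with the velocity of (7) up to an infinitesimal congruence. The field $\mathcal V_{\xi_\zeta}$ is therefore tangent near any point of $\mathcal F$ at which $\psi_o$ is regular.

At each point of $\mathcal F$, these elements $\zeta$ span a dense subspace of $\mathfrak h$. To see this, let $e_+,e_-,e$ be distinct members of an orthonormal basis of $P_o(\nu)^\perp$, with $e_\pm$ of opposite signs. The vectors $e_+\pm e_-$ are limits of regular initial values, and the products $(e_+\pm e_-)\wedge e$ span $\mathfrak h$ densely. Hence $\mathcal V_{\xi_\zeta}$ is tangent for every $\zeta\in\mathfrak h$.

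We extend this to all $\xi\in\mathcal L$ by induction on the order $j$ of the pole at $\nu$. For $j=0$, the field is an infinitesimal congruence by (9). For $j\ge1$, the leading coefficient lies in $\mathfrak h$, so it suffices to treat $(\mu^2-\lambda)^{1-j}\xi_\zeta$. The case $j=1$ has just been settled.

For $j\geq2$, the admissible $\zeta$, meaning those for which the field is tangent, form a closed subspace of $\mathfrak h$. By (8) and the induction hypothesis, the field of
$$[\xi_{\zeta},(\mu^2-\lambda)^{2-j}\xi_{\tilde\zeta}]$$
is tangent. Its leading coefficient is a non-zero multiple of $[\zeta,\tilde\zeta]$. The subspace therefore contains all commutators. These span $\mathfrak h$ densely because $\dim P_o(\nu)^\perp\ge3$. Thus, every $\mathcal V_\xi$ is tangent, and its flow preserves $\mathcal F$.

### 4.3 Other values of the parameter

For $R\in\mathcal C$, let $\mathcal T(R)$ be the linear space spanned by the $w_\xi$ and the infinitesimal congruences. Let $\ell$ be a continuous linear functional on $C^k(D,\mathfrak p_{\mathbb C})$ which vanishes on $\mathcal T(R)$. Apply (9) to $(\mu^2-\lambda)^{-j}\xi_\zeta$ for $j=0,1,\dots$ in turn. This shows that all Laurent coefficients at $\nu$ of
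$$\ell\big((\Phi\xi_\zeta\Phi^{-1})_{\mathfrak p}\big)$$
vanish, so that this function is identically zero.

As $\mu\to\nu$, the map $\zeta\mapsto(\mu-\nu)\xi_\zeta(\mu)/\mu$ tends in norm to the inclusion of $\mathfrak h_{\mathbb C}$, which is the range of $\Pi_o(\nu)$. For $\mu\neq\nu$ close to $\nu$, it therefore maps onto the range of $\Pi_o(\mu)$. Hence $\ell\big((\Phi\,(\Pi_o\zeta)\,\Phi^{-1})_{\mathfrak p}\big)=0$ near $\nu$ for every $\zeta\in\mathfrak g_{\mathbb C}$. By analytic continuation, this holds whenever $\mu^2\ne c^2$. The Hahn–Banach theorem now gives the second part of the following lemma.

**Lemma 1 (Attainable directions).** *Let $R\in\mathcal C$. Every element of $\mathcal T(R)$ is the velocity of a curve in $\mathcal C$ through $R$. If $W$ is a squared eigenfunction of $R$ at any $\mu\in\mathbb C$ with $\mu^2\neq c^2$, then $W_{\mathfrak p}$ lies in the $C^k$ closure of $\mathcal T(R)\otimes\mathbb C$.*

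## 5 An expansion in squared eigenfunctions

### 5.1 The moving frame

Let $R$ be an O system with $\|R\|_4\le B$. The bundle $\{H,K\}^\perp\subset E$ is flat. Indeed, by (2), the tangential parts of the $x$- and $y$-derivatives of a section are multiples of $H$ and $K$ respectively, while $H_y$ and $K_x$ are tangential.

Let $F$ be the isometry of $V$ which carries $X,Y,X\times Y,H,K$ from $o$ to the current point and acts on $\{H,K\}^\perp$ by parallel transport. Then $F^{-1}\,dR\,F=A$ is the constant form $(dR)_o$, and $\nabla$ becomes
$$d+\operatorname{ad}(U-\mu A),\qquad U=F^{-1}dF.$$
The $C^3$ norms of $F^{\pm1}$ are bounded in terms of $B$.

The two coefficients of $A$ commute and satisfy $A_i^3=\epsilon_iA_i$. They are therefore diagonalizable. Consequently, $\mathfrak g_{\mathbb C}$ is a finite sum of spaces $\mathfrak g_\alpha$ on which $\operatorname{ad}A$ acts as a constant scalar one-form $\alpha$. The projections onto these spaces are fixed polynomials in $\operatorname{ad}A_1$ and $\operatorname{ad}A_2$.

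The elements of $\mathfrak g_0$ which commute with $\sigma$ are those of $\Lambda^2\{H_o,K_o\}^\perp$. Since we used parallel transport, $U$ has no $\mathfrak g_0$-component. Flatness for all $\mu$ gives $\alpha\wedge U_\alpha=0$. Thus,
$$U_\alpha=\alpha\,m_\alpha,\qquad U=[A,m],\qquad m=\sum_{\alpha\ne0}m_\alpha.\tag{11}$$
For large $|\mu|$, the further gauge transformation $\exp(m/\mu)$ brings $\nabla$ into the form
$$d_\mu+\operatorname{ad}\Theta,\qquad d_\mu=d-\mu\operatorname{ad}A,\qquad\|\Theta\|_1\le C/|\mu|.\tag{12}$$

### 5.2 A uniform estimate

We now solve $\nabla Z=\eta$ for $\mu$ in a disc $|\mu-\mu_*|<2$, where $|\mu_*|$ is large. Identify each $\alpha$ with a linear function, and let $z_\alpha$ be a point of $D$ at which $\operatorname{Re}(\mu_*\alpha)$ is maximal. On $\mathfrak g_\alpha$-valued forms of degree $j=1,2$, define
$$(h\omega)(z)=\int_0^1e^{(1-t)\mu\alpha(z-z_\alpha)}\,t^{j-1}\,\iota_{z-z_\alpha}\omega\big(z_\alpha+t(z-z_\alpha)\big)\,dt.$$
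This is the Poincaré homotopy operator conjugated by $e^{\mu\alpha}$, so that $d_\mu h+hd_\mu=1$ on one-forms. By the choice of $z_\alpha$, the exponential is bounded independently of $\mu_*$. Hence $h$ is uniformly bounded with respect to both $\|\cdot\|_0$ and $\|\cdot\|_0+|\mu|^{-1}\|\cdot\|_1$.

By (12), the equation
$$Z=h(\eta-[\Theta,Z])$$
is solved by a Neumann series. The solution is holomorphic in $\mu$, satisfies $\|Z\|_0\le C\|\eta\|_0$, and is $C^1$ if $\eta$ is.

Suppose that $\eta$ is $C^1$ and $\nabla$-closed, and put $\rho=\eta-\nabla Z$. We have $d_\mu\eta=-[\Theta\wedge\eta]$ and $d_\mu\Theta=-\frac12[\Theta\wedge\Theta]$. The homotopy formula then yields
$$\rho=h\,d_\mu(\eta-[\Theta,Z])=-h[\Theta\wedge\rho].$$
Since $\Theta$ is small, $\rho=0$.

For bounded $\mu_*$, a bounded holomorphic solution operator is obtained by integrating along rays from $o$. We let $\mu_*$ run through $\mathbb Z+i\mathbb Z$ and combine the operators by a translation-invariant partition of unity. This proves:

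**Lemma 2 (Uniform solvability).** *If $\|R\|_4\le B$, there are linear operators $I_\mu$ from continuous one-forms to continuous functions, smooth in $\mu\in\mathbb C$, with*
$$\|I_\mu\|+\|\partial_{\bar\mu}I_\mu\|\le C(B,D).$$
*They satisfy $\nabla I_\mu\eta=\eta$ for every $\nabla$-closed form $\eta$ of class $C^1$.*

Higher derivatives are read off from the equation itself. For $j<k$,
$$\|Z\|_{j+1}\le C\big(\|\nabla Z\|_j+(1+|\mu|)\|Z\|_j\big),\tag{13}$$
where $C$ depends on $\|R\|_k$.

### 5.3 Deformations

Let $R_t$, $0\le t\le1$, be a smooth family of smooth systems in one class. After applying congruences, we may assume that its value at $o$ is independent of $t$. A dot denotes $\partial_t$, and all bounds below are uniform in $t$. We compare two solutions of
$$\nabla Z=\mu\,d\dot R.\tag{14}$$
The first is $Z_{\rm in}=\dot\Phi\Phi^{-1}$. It is entire and satisfies $Z_{\rm in}=\mu\dot R+O(\mu^2)$ and $Z_{\rm in}P=\dot P$.

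The second is adapted to large $\mu$. Since the inner products of $X,Y,H,K$ are constant, there is a smooth $Z_0$ with $d\dot R=[Z_0,dR]$. We construct $Z_1,Z_2,\dots$ such that
$$dZ_j=[dR,Z_{j+1}].\tag{15}$$
Differentiation of the relation which defines $Z_j$ gives $[dR\wedge dZ_j]=0$. Hence $\tau=F^{-1}\,dZ_j\,F$ satisfies $\alpha\wedge\tau_\alpha=0$, as well as $d\tau+[U\wedge\tau]=0$. For $\alpha\ne0$, both $U_\alpha$ and $\tau_{-\alpha}$ are multiples of $\alpha$. The $\mathfrak g_0$-component of $[U\wedge\tau]$ therefore vanishes, and $\tau_0=d\omega$ for a $\mathfrak g_0$-valued function $\omega$.

We replace $Z_j$ by $Z_j-F\omega F^{-1}$. This leaves $[dR,Z_j]$ unchanged and removes $\tau_0$. Every remaining $\tau_\alpha$ is a multiple of $\alpha$, so (15) can be solved for $Z_{j+1}$.

For any $J\geq1$, the form $dZ_J$ is $\nabla$-closed for all $\mu$. Thus,
$$Z_{\rm out}=\sum_{j=0}^J\mu^{-j}Z_j-\mu^{-J}I_\mu\,dZ_J$$
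solves (14). It is bounded at infinity, and $\|\partial_{\bar\mu}Z_{\rm out}\|_0\le C|\mu|^{-J}$.

Choose $\varrho>0$ with $\varrho^2>1+|c^2|$. Let $\vartheta(\mu)$ be a smooth function which is $0$ for $|\mu|\le\varrho$ and $1$ for $|\mu|\ge\varrho+1$, and set
$$Z=Z_{\rm in}+\vartheta\,\Pi(Z_{\rm out}-Z_{\rm in}),\qquad W=\partial_{\bar\mu}Z.$$
The second term of $Z$ is a squared eigenfunction for each $\mu$, and hence so is $W$. For large $\mu$,
$$Z=\Pi Z_{\rm out}+\frac{P\wedge\dot P}{\mu^2-c^2},$$
so that $Z$ is bounded and $W=O(|\mu|^{-J})$. We differentiate the Cauchy–Pompeiu formula for $Z$ at $\mu=0$. The boundary term tends to zero on large circles, and we obtain the following expansion.

**Theorem 1 (Expansion of deformations).** *For each $J\ge1$, there are squared eigenfunctions $W(\mu)$ of $R_t$, smooth in $\mu$ and vanishing for $|\mu|\le\varrho$, such that*
$$\dot R_t=-\frac1\pi\iint_{\mathbb C}\frac{W(\mu)_{\mathfrak p}}{\mu^2}\,d^2\mu,\qquad\|W(\mu)\|_0\le C_J|\mu|^{-J}.\tag{16}$$

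## 6 Completeness of the Bäcklund transformation

Lemma 1 concerns points of $\mathcal C$, whereas $R_t$ is not yet known to lie in $\mathcal C$. We therefore transfer (16) to a system $R\in\mathcal C$ with $\delta=\|R-R_t\|_k\le1$.

Let $\nabla$, $\Pi$ and $I_\mu$ now refer to $R$, and let $W$ be as in (16). The form
$$\eta=\nabla W=\mu[d(R_t-R),W]$$
is $\nabla$-closed. Hence $\tilde W=\Pi(W-I_\mu\eta)$ is a squared eigenfunction of $R$.

By (13) for $R_t$, we have $\|W\|_j\le C|\mu|^j\|W\|_0$. It follows that $\|\eta\|_j\le C\delta|\mu|^{j+1}\|W\|_0$ for $j<k$. For $|\mu|\ge\varrho$, the projections (4) of $R$ and $R_t$ are bounded in $C^k$ and differ by $O(\delta)$. Lemma 2 and (13) now give
$$\|\tilde W-W\|_k\le C\delta\,|\mu|^{k+1}\|W\|_0.$$
Take $J=k+2$. Replacing $W$ by $\tilde W$ then changes the integrand of (16) by $O(\delta|\mu|^{-3})$ in $C^k$, which is integrable. By Lemma 1, the new integral lies in the closure of $\mathcal T(R)\otimes\mathbb C$. Taking real parts, we find that
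$$\operatorname{dist}\big(\dot R_t,\mathcal T(R)\big)\le L\,\|R-R_t\|_k,\tag{17}$$
with a constant $L>0$ independent of $t$ and $R$.

Suppose that $R_0\in\mathcal C$, and let $0<\varepsilon<e^{-L}$. We order the pairs $(t,R)\in[0,1]\times\mathcal C$ by writing $(t,R)\preceq(\tilde t,\tilde R)$ if $t\le\tilde t$ and
$$\|(\tilde R-R_{\tilde t})-(R-R_t)\|_k\le\varepsilon\,(e^{L\tilde t}-e^{Lt}).$$
Every chain is a Cauchy net and has an upper bound, since $\mathcal C$ is complete. By Zorn's lemma, there is a maximal pair $(t,R)\succeq(0,R_0)$. It satisfies $\|R-R_t\|_k\le\varepsilon(e^{Lt}-1)$.

By (17), some $w\in\mathcal T(R)$ has $\|w-\dot R_t\|_k<\varepsilon Le^{Lt}$. By Lemma 1, $w$ is the velocity of a curve $\gamma$ in $\mathcal C$ through $R$. If $t<1$, then $(t+s,\gamma(s))\succ(t,R)$ for small $s>0$, which contradicts maximality. Hence $t=1$ and $\operatorname{dist}(R_1,\mathcal C)\le\varepsilon e^L$. As $\varepsilon$ is arbitrary, $R_1\in\mathcal C$. Thus, no smooth path in the class can leave $\mathcal C$.

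In the free class, any two smooth systems are joined by a finite succession of such paths. First, the family
$$R_t(x,y)=t^{-1}\big(R(tx,ty)-R_o\big)$$
extends smoothly to $t=0$, where it is flat. Secondly, any two flat systems of the same type are connected. Indeed, the quadric $H^2=\epsilon_1$ is either connected or has two components exchanged by $H\mapsto-H$. The same is true of the quadric $K^2=\epsilon_2$ in $H^\perp$. These signs can be absorbed into $X$ and $Y$, and the orthonormal pairs in $\mathbb R^3$ form a connected set.

Since congruences commute with (6), we have proved our main result.

**Theorem 2 (Completeness of the Bäcklund transformation).** *Let $R^0$ and $R^1$ be smooth O systems of the same class on a compact convex domain, and let $\lambda$ be admissible. If the class is reduced, assume that they are joined by a smooth path in the class. Then, for every $k$ and $\varepsilon>0$, there is a finite chain of regular Bäcklund transformations, all with parameter $\lambda$, which leads from a system congruent to $R^0$ to a system $R$ with*
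$$\|R-R^1\|_k<\varepsilon.$$

For a flat seed, no quadrature is needed. Let $\Gamma_\psi$ multiply $\psi$ by $(\nu-\mu)/(\nu+\mu)$, multiply $\sigma\psi$ by the reciprocal, and fix their orthogonal complement. The standard dressing formula (Brück *et al.* 2002; Burstall 2006) reads $\Phi'=\Gamma_\psi\Phi\Gamma_{\psi_o}^{-1}$, the singularities at $\pm\nu$ being removable. Starting from $\Phi=\exp\mu(xA_1+yA_2)$, it shows inductively that all iterates are rational functions of
$$x,\quad y,\quad e^{\sqrt{\lambda\epsilon_1}\,x},\quad e^{\sqrt{\lambda\epsilon_2}\,y}.\tag{18}$$

## 7 Examples

### 7.1 Isothermic surfaces

Let $E=\mathbb R^2$ with $H\cdot K=H_1K_2+H_2K_1$. An isothermic surface with metric $e^{2\theta}(dx^2+dy^2)$ and its Christoffel transform form an O system with
$$H=(e^\theta,\tfrac12e^{-\theta}),\qquad K=(e^\theta,-\tfrac12e^{-\theta}).$$
The class is free, every $\lambda\ne0$ is admissible, and (6) is Darboux's transformation. Theorem 2 becomes:

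*Every isothermic surface, given in conformal curvature coordinates on $D$, is a $C^\infty$ limit of iterated Darboux transforms of planes with one prescribed parameter. All intermediate surfaces are immersed.*

### 7.2 Pseudospherical surfaces

Let $E$ be the Euclidean plane and $c=(0,1)$. With $H=(\cos\theta,\sin\theta)$ and $K=(\sin\theta,-\cos\theta)$, the reduced class is described, up to congruence, by
$$\theta_{xx}-\theta_{yy}=\sin\theta\cos\theta.$$
Every positive $\lambda\neq1$ is admissible. Let $D$ be a rectangle bounded by asymptotic lines $x\pm y=\text{const}$. The nonlinearity is globally Lipschitz, so the Goursat problem is solvable on all of $D$ and depends smoothly on its data. Scaling the data joins any solution to $\theta=0$. This is the straight line from which Schief & Konopelchenko obtained their breather surfaces. Hence:

*Every pseudospherical surface over such a rectangle is a $C^\infty$ limit of pseudospherical surfaces generated from straight lines by repeating the breather transformation with one prescribed $\lambda\in(0,1)$.*

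### 7.3 Constant mean curvature surfaces

Let $E$ have the metric $\operatorname{diag}(1,-1)$, and let $c=(0,-1)$. With $H=(\cosh\theta,\sinh\theta)$ and $K=(\sinh\theta,\cosh\theta)$, the Gauß equation is
$$\theta_{xx}+\theta_{yy}+\sinh\theta\cosh\theta=0.$$
The surfaces $Re$ with $e=(1,\pm1)$ have constant mean curvature, and $\theta=0$ gives a cylinder. Every $\lambda>0$ is admissible.

On a simply connected domain, the constant mean curvature immersions with this Hopf differential are exactly those generated by holomorphic potentials whose leading coefficient has off-diagonal entries $e^{a}$ and $e^{-a}$, up to fixed constants (Dorfmeister *et al.* 1998). The immersion depends smoothly on the potential. Multiplying the holomorphic function $a$ and all remaining coefficients by $t$ gives a path to the cylinder. Hence:

*Every constant mean curvature surface, given in these coordinates on a neighbourhood of $D$, is a $C^\infty$ limit on $D$ of iterated Bäcklund transforms of cylinders with one prescribed $\lambda>0$. All these transforms have constant mean curvature.*

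### 7.4 Null tangent vectors

The original definition of O surfaces also admits $H^2=0$. In that case, let $s_v$ be the reflection in $v^\perp$. Differentiation of $H'=s_vH$ gives
$$H'_x=s_vH_x-2\nu\,\frac{(X\cdot u)(H\cdot v)}{v^2}\,H'.$$
Since $H^2=H\cdot H_x=0$, the function $H_x\cdot H_x$ is invariant under every Bäcklund transformation.

Now take $E$ of signature $(-,+,+,+)$, constant $X$ and $Y$, and
$$H=(1,\cos ax,\sin ax,0),\qquad K=(0,0,0,1).$$
These systems form a smooth family with $H_x\cdot H_x=a^2$. Members with different $a^2$ cannot be approximated in $C^2$ by each other's transforms. The hypothesis $\epsilon_i\neq0$ in Theorem 2 therefore cannot be dropped.

## 8 Approximation of arbitrary surfaces

Let $D$ be a rectangle with sides parallel to the axes. Let $r:D\to\mathbb R^3$ be any smooth surface in curvature coordinates, with $r_x=H_0X$ and $r_y=K_0Y$, so that (2) holds for $X,Y,H_0,K_0$. We show that $r$ belongs to an O system with $E=\ell^2$.

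Denote by $H[a,b]$, $K[a,b]$ the scalar solution of $H_y=pK$, $K_x=qH$ with $H(x,0)=a(x)$ and $K(0,y)=b(y)$. Riemann's method provides smooth kernels $\rho_i(x,y,\cdot)$ such that
$$H[a,0]=a+\int_0^x\rho_1a\,ds,\qquad K[a,0]=\int_0^x\rho_2a\,ds,$$
$$H[0,b]=\int_0^y\rho_3b\,dt,\qquad K[0,b]=b+\int_0^y\rho_4b\,dt.$$
Consequently,
$$H[a,0]K[0,b]+H[0,b]K[a,0]=(1+Q)\big(a(x)b(y)\big),\tag{19}$$
where
$$Qf=\int_0^x\rho_1f(s,y)\,ds+\int_0^y\rho_4f(x,t)\,dt+\int_0^x\!\!\int_0^y(\rho_1\rho_4+\rho_2\rho_3)f(s,t)\,dt\,ds.$$
Each term of a derivative $\partial^\gamma Qf$ either contains an integral or involves only derivatives of $f$ of order less than $|\gamma|$. For large $M$, the operator $Q$ is therefore a contraction in the norm
$$\sum_{|\gamma|\le l}M^{-|\gamma|}\sup e^{-M(|x|+|y|)}|\partial^\gamma f|.$$
Hence $1+Q$ is invertible on each $C^l(D)$, and so on $C^\infty(D)$.

Choose $\delta>0$ with $\delta|H_0|<1$ and $\delta|K_0|<1$. As the first three components $(H_i,K_i)$, each with positive sign in the metric, we take $\delta(H_0,K_0)$ and the two solutions with data
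$$\Big(\sqrt{1-\delta^2H_0(x,0)^2},\,0\Big),\qquad\Big(0,\,\sqrt{1-\delta^2K_0(0,y)^2}\Big).$$
Let $f$ solve $(1+Q)f=-\sum_{i=1}^3H_iK_i$. The Fourier series of a smooth periodic extension of $f$ gives
$$f=\sum_ja_j(x)b_j(y),\qquad\sum_j\big(\|a_j\|_l^2+\|b_j\|_l^2\big)<\infty\quad\text{for all }l.$$
For each $j$, we adjoin the two solutions with data $(a_j,0)$ and $(0,b_j)$, and give this pair of components the metric of §7.1.

The resulting vectors $H,K$ are smooth maps into $\ell^2$, and $H\cdot K=0$ by (19). It follows from (2) that $(H^2)_y=(K^2)_x=0$. On the $x$-axis, we have $H[0,b_j]=0$ and hence $H^2=1$. Likewise, $K^2=1$ on the $y$-axis. Thus (1) defines an O system $R^1$ of type $(1,1)$. For a suitable constant of integration, $R^1e=r$ with $e=(\delta^{-1},0,0,\dots)$.

We now apply Theorem 2 to $R^1$ and a flat seed. The approximating chain involves only finitely many vectors of $E$: those occurring in the seed, and the initial values $v_o$ of its steps. Choose a finite-dimensional non-degenerate subspace $E'$ which contains these vectors and $e$. Since $dv=\nu\,dR\,u$, induction on (6) shows that the whole chain takes values in $\mathbb R^3\wedge E'$. In view of (18), we have proved:

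**Theorem 3 (Universality of O surfaces).** *Let $r$ be a smooth surface parametrized by curvature coordinates on a closed rectangle, and let $\lambda>0$. Then $r$ is a $C^\infty$ limit of O surfaces of type $(1,1)$ with finite-dimensional pseudo-Euclidean dual spaces. Each of them is obtained from a flat system by finitely many regular Bäcklund transformations with parameter $\lambda$, and is a rational function of $x$, $y$, $e^{\sqrt\lambda x}$ and $e^{\sqrt\lambda y}$.*

## 9 Concluding remarks

For other reduced classes with $c^2\ne0$, such as that of Guichard surfaces, Theorem 2 gives density within each deformation class. We have not determined whether there is more than one such class.

Minimal surfaces are approximated by isothermic iterates according to §7.1. Approximation by *minimal* iterates is not covered, since then $c^2=0$ and the argument of §3 no longer excludes poles. The Petot reduction has not been treated as a separate class either. Finally, the proof gives no bound on the number of transformations needed for a prescribed accuracy.
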